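\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\para}{\bigskip\noindent}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{An $SU(15)$ Selection Rule for the $B$ Anomaly Leptoquark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar leptoquark in the adjoint of $SU(15)$ has been proposed as the cause of the $B$ anomalies. Gauge invariance forbids the coupling it needs, which leaves spin one. We determine all connected subgroups of $SU(15)$ containing the Standard Model that admit three families without mirror fermions, allowing heavy fermions in arbitrary representations. Up to a $U(1)$ factor, only $SU(4)\times SU(3)\times SU(2)\times U(1)$ gauges a leptoquark joining the two doublets of the 15. Its smallest spectrum with a leptoquark coupling is unique and violates lepton flavour universality. The same criterion restricts biquarks and bileptons.
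\end{abstract}

\maketitle

In the Standard Model (SM) the three charged leptons have equal gauge couplings. Semileptonic $B$ decays test this lepton flavour universality (LFU), and the evidence has changed since the middle of 2022. For the muon-to-electron ratios in the neutral current, LHCb now finds \cite{LHCb}
\begin{equation}
R_K=0.95\pm0.05,\qquad R_{K^*}=1.03\pm0.08,
\end{equation}
in agreement with the SM. In the charged current an excess of $\tau$ leptons remains. The averages $R_D=0.358(24)$ and $R_{D^*}=0.278(10)$ lie $3.4\sigma$ from the SM \cite{PR}. Dividing by the SM values $0.296$ and $0.254$ gives
\begin{equation}
\frac{R_D}{R_D^{SM}}=1.21\pm0.08,\quad
\frac{R_{D^*}}{R_{D^*}^{SM}}=1.09\pm0.04 .
\label{data}
\end{equation}
An explanation must therefore supply a new $b\to c\tau\nu$ amplitude and preserve muon-electron universality.

\para
Corian\`o and Frampton \cite{CF} looked for the mediator in $SU(15)$ \cite{FL}. They chose a scalar in the adjoint, and set aside the mirror fermions that cancel the gauge anomaly. Here we settle which spin and which gauge groups are possible when mirror fermions are absent.

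The defining representation is one family of left-handed Weyl fields, $V=Q+u+d+L+e$. With electric charge $T_3+Y$,
\begin{gather}
Q=(3,2)_{1/6},\quad u=(3^*,1)_{-2/3},\quad d=(3^*,1)_{1/3},\nonumber\\
L=(1,2)_{-1/2},\quad e=(1,1)_1 .
\end{gather}
The SM group acts on $V$ as $H=S(U(3)\times U(2))$. We identify representations with their characters, so that products are tensor products. On $H$,
\begin{equation}
\det Q=\det d=e,\quad \det L=e^{-1},\quad u=d\,e^{-1}.
\label{dets}
\end{equation}
Up to conjugation, the components of the 224 that carry baryon or lepton number are as follows.

\para
\underline{Leptoquarks}\\
$QL^*$: \ $(3,1)_{2/3}+(3,3)_{2/3}$\\
$ed^*$: \ $(3,1)_{2/3}$ \qquad $eu^*$: \ $(3,1)_{5/3}$\\
$Qe^*$ and $Ld^*$: \ $(3,2)_{-5/6}$ \qquad $Lu^*$: \ $(3,2)_{1/6}$

\para
\underline{Biquarks}\\
$Qu^*$: \ $(3^*+6,2)_{5/6}$ \qquad $Qd^*$: \ $(3^*+6,2)_{-1/6}$

\para
\underline{Bileptons}\\
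$Le^*$: \ $(1,2)_{-3/2}$

\para
All other components have integer isospin and are colour singlets or octets. The leptoquark of Ref.~\cite{CF} is $(3,1)_{2/3}$. We call its two copies $X_L$, in $QL^*$, and $X_R$, in $ed^*$.

\para
Spin zero is excluded by the standard classification of leptoquark couplings \cite{BRW}. A scalar couples to two left-handed fields, as noted for $SU(15)$ in Ref.~\cite{CFMKY}, and the quark-lepton pairs are
\begin{align}
QL&=(3,1+3)_{-1/3}, & Qe&=(3,2)_{7/6},\nonumber\\
uL&=(3^*,2)_{-7/6}, & dL&=(3^*,2)_{-1/6},\\
ue&=(3^*,1)_{1/3}, & de&=(3^*,1)_{4/3}.\nonumber
\end{align}
Only the quantum numbers of $dL$ occur in the 224. A scalar coupling both to a quark pair and to a lepton pair would have to be $(1,2)_{\pm1/2}$, which is also absent. So the only semileptonic operator of dimension six generated by tree-level exchange of adjoint scalars is $(dL)^\dagger(dL)$. It has no up-type quark and cannot give $b\to c\tau\nu$. The scalar $(3,1)_{2/3}$ has no quark-lepton coupling at all, unless one is induced by electroweak-breaking mixing or a sterile neutrino is added.

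\para
For spin one, the leptoquark must belong to a consistent gauge group. Let $G$ be closed and connected, with $H\subset G\subset SU(15)$. Let the left-handed fermions form any representation $R$ of $G$. This covers every spectrum assembled from pieces of $SU(15)$ multiplets. We say that $G$ \emph{allows $n$ families} if some $R$ is anomaly free,
\begin{equation}
\Tr_R X=\Tr_R X^3=0\quad\text{for all generators $X$ of $G$},
\label{anom}
\end{equation}
and satisfies
\begin{equation}
R-R^*=n\,(V-V^*)\quad\text{on } H .
\label{chir}
\end{equation}
Equation (\ref{chir}) says that all fermions beyond $n$ families are vector-like under the SM. Mirror families, which could get mass only from electroweak breaking, are thus excluded.

Replacing a summand $-R'$ by $R'^*$ changes neither condition. We may therefore use virtual representations, that is, differences of representations, and the allowed $n$ form a subgroup of the integers. Every $G$ allows twelve families, by the known spectrum \cite{Yamatsu}
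\begin{equation}
R=11\,V+(\Lambda^2V)^* .
\label{twelve}
\end{equation}
Indeed the cubic anomaly of $\Lambda^2V$ is 11, and on $H$ the sum $\Lambda^2V+V$ is the real 120 of $SO(10)$.

Earlier classifications limit the fermions. Allanach, Gripaios and Tooby-Smith \cite{AGT} list the semisimple algebras acting on 48 Weyl fields. Fonseca \cite{Fonseca} scans representations of bounded size, and Agrawal, Nee and Reig \cite{ANR} classify $SU(N)$ models with at most two indices. The closest result without such a limit is due to Yuan \cite{Yuan}: modulo real representations, anomaly-free $SU(N)$ spectra restrict to $n$ spinors of $Spin(10)$ only if $12$ divides $n$. That is an obstruction for simple unitary groups, and it leaves open which parts of $SU(15)$ can be gauged. To answer this, define
\begin{gather}
K_1=SU(4)_{QL},\qquad K_2=SU(6)_Q\times SU(6)_{ud},\nonumber\\
K_3=SU(9)_{Qd}\times SU(3)_{Le}.
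\end{gather}
Each factor acts only on the multiplets in its subscript. The group $K_1$ acts on $Q+L=4\times2$, and the other factors act in their defining representations.

\para
\underline{Theorem 1}\\
\emph{$G$ allows three families if and only if it contains none of $K_1$, $K_2$, $K_3$. More precisely:}

\emph{(a) If $G$ contains $K_1$, every allowed $n$ is divisible by 4. If it contains $K_2$ or $K_3$, every allowed $n$ is even.}

\emph{(b) Otherwise $G$ allows every $n$, with one exception. The group $G_0=S(U(10)_{Qde}\times U(5)_{uL})$ allows exactly the multiples of 3.}

\para
Conditions (\ref{anom}) and (\ref{chir}) survive restriction to a subgroup containing $H$. For (a) it is therefore enough to treat the groups $HK_i$.

\para
\underline{The obstruction from $K_1$}\\
We have
\begin{equation}
HK_1=[SU(4)\times SU(2)]/\mathbb{Z}_2\times U(3),
\label{HK1}
\end{equation}
where $U(3)$ acts on $d$, and on $u$ and $e$ through Eq.~(\ref{dets}). Let $s$ be the 4 of $SU(4)$ and $z$ the doublet of $SU(2)$. Every character is a sum of monomials $s^a s^{*b}z^c\rho$, where $\rho$ is a polynomial in the 6 of $SU(4)$ and the characters of $U(3)$. The $\mathbb{Z}_2$ requires $a+b+c$ to be even.

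The $SU(4)^3$ anomaly obeys $A(R_1R_2)=A(R_1)\dim R_2+A(R_2)\dim R_1$. Hence the monomial has
\begin{equation}
A=(a-b)\,4^{a+b-1}\,2^c\dim\rho ,
\end{equation}
which is divisible by 8 unless $a+b=c=1$. Write the coefficient of $z^1$ in $R$ as $fs+gs^*$, with $f$ and $g$ of even degree in $s,s^*$. Then
\begin{equation}
A(R)\equiv2(\dim f-\dim g)\pmod 8 .
\label{A8}
\end{equation}

On $H$, only $z$ carries isospin, and $Q+L=sz$. The coefficient of $z^1$ in Eq.~(\ref{chir}) therefore gives
\begin{equation}
\phi\,s=\phi^*s^*,\qquad \phi=f-g^*-n .
\end{equation}
Evaluate this on the hypercharge rotation $w^{6Y}$. There $s=3w+w^{-3}$, and $\phi$ is a Laurent polynomial in $w$ with integer coefficients. We obtain
\begin{equation}
\phi(w)\,(3w^4+1)=\phi(w^{-1})\,w^2\,(w^4+3).
\end{equation}
The monic polynomial $w^4+3$ has no root in common with $w(3w^4+1)$. So $\phi$ is $w^4+3$ times an integer Laurent polynomial. At $w=1$ this gives $\dim f-\dim g\equiv n\pmod 4$. By Eq.~(\ref{A8}), $A(R)\equiv2n\pmod 8$, and $A(R)=0$ forces $4\,|\,n$.

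\para
\underline{The obstructions from $K_2$, $K_3$ and $G_0$}\\
Let $x_1,\dots,x_5$, with sum zero, be the weights of $d^*+L^*$ on $H$. For distinct $i,j\le3$ and for $a=4,5$, the weights of $V$ are
\begin{gather}
Q:\ x_i+x_a,\qquad u:\ x_i+x_j,\qquad d:\ -x_i,\nonumber\\
L:\ -x_a,\qquad e:\ x_4+x_5 .
\label{weights}
\end{gather}
It follows that
\begin{equation}
V-V^*=\prod_{m=1}^5(1-\exp x_m)=-x_1x_2x_3x_4x_5+\dots
\label{euler}
\end{equation}
This quintic term also underlies the result of Ref.~\cite{Yuan}. We combine it with the standard $\gamma$-operations of K-theory. Let $c_k(W)$ be the $k$th elementary symmetric polynomial in the weights of $W$.

\medskip\noindent
\emph{Lemma 1. Let $V=\sum W_r$ and $\prod SU(W_r)\subset G\subset\prod U(W_r)$. If $G$ allows $n$ families, then $n\,x_1\cdots x_5$ equals a polynomial with integer coefficients in the $c_k(W_r)$, restricted to $H$.}

\medskip\noindent
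\emph{Proof.} Let $\gamma_k(W)$ be the $k$th elementary symmetric polynomial in the quantities $\exp(\text{weight})-1$. Its Taylor series begins with $c_k(W)$. The exterior powers of $W$ are integer combinations of 1 and the $\gamma_k(W)$. In particular $\det W=1+\sum_{k\ge1}\gamma_k(W)$, which eliminates $\gamma_1$.

Choose a basis $\chi_l$ of the one-dimensional characters of $G$. Each $\chi_l$ is a product of powers of the $\det W_r$. Every irreducible representation of $G$ extends to $\prod U(W_r)$. So every virtual character is an integer power series in the $\chi_l-1$ and the $\gamma_k(W_r)$ with $2\le k\le\dim W_r$.

The leading Taylor terms of these generators are algebraically independent on the Cartan algebra of $G$. Hence the lowest Taylor term of any virtual character is an integer polynomial in the $c_k(W_r)$.

In $R-R^*$ the even orders cancel, and orders one and three vanish by Eq.~(\ref{anom}). Its term of order five is therefore such a polynomial. Restriction to $H$ and Eq.~(\ref{euler}) complete the proof. $\square$

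\medskip
The identity in Lemma 1 has integer coefficients, so we may evaluate it in a field of characteristic $p$. Suppose that at some point $x_1\cdots x_5\ne0$, while all monomials of degree five in the $c_k(W_r)$ vanish. Then $p\,|\,n$. We exhibit such a point for each group. In the field with four elements let $\omega^2+\omega+1=0$, and in the field with nine elements let $\iota^2=-1$.

For $HK_2$ the $W_r$ are $Q$, $u+d$, $L$ and $e$. Take $p=2$ and
\begin{equation}
x=(1,\omega,\omega^2,1,1).
\end{equation}
The weight of $e$ is zero, and in each other $W_r$ the weights occur in equal pairs. All $c_k$ with $k$ odd vanish, so $n$ is even.

For $HK_3$ the $W_r$ are $Q+d$, $u$ and $L+e$. Take $p=2$ and
\begin{equation}
x=(1,1,1,\omega,\omega^2).
\end{equation}
The generating functions $\sum_kc_kt^k$ are $(1+t^3)^3$, $1$ and $1+t^3$. Only degrees divisible by three survive, so $n$ is even. This completes (a).

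For $G_0$ take $p=3$ and
\begin{equation}
x=(-1,\ \iota,\ -\iota,\ -1-\iota,\ -1+\iota).
\end{equation}
The weights of $u+L$ are $0$, $\pm(1+\iota)$, $\pm(1-\iota)$. Those of $Q+d+e$ are $\pm1$ twice, $\pm\iota$, $\pm(1+\iota)$, $\pm(1-\iota)$. Both sets are symmetric, so the odd $c_k$ vanish and $3\,|\,n$.

\para
\underline{The possible groups}\\
The five multiplets are inequivalent under $H$. Thus $V$ splits uniquely into $G$-irreducible \emph{blocks}, each a sum of multiplets.

\medskip\noindent
\emph{Lemma 2. On a block $W$, the semisimple part of $G$ acts either as the full $su(W)$ or as one of the following:}

(i) $su(3)+su(2)$ \emph{on} $Q$;

(ii) $su(4)+su(2)$ \emph{on} $Q+L$;

(iii) $su(3)+su(2)$ \emph{on} $u+d$;

(iv) $su(5)$ \emph{on} $Q+u+e$, \emph{as the} 10.

\noindent
\emph{If a full block $W$ contains $Q$, or $u+d$, or $L+e$, then $SU(W)\subset G$. In case} (ii), \emph{either $K_1\subset G$, or $d+e$ is a block on which the same $su(4)$ acts.}

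\medskip\noindent
\emph{Proof.} The colourless blocks $e$, $L$ and $L+e$ are full, since no smaller irreducible algebra contains their isospin. Let $W$ be coloured.

Suppose first that the algebra is not simple. Then $W=M_1M_2$ with both dimensions at least two. Colour acts on only one factor, say $M_1$, since $V$ has no colour representation beyond $3$ and $3^*$. Isospin likewise acts on at most one factor.

If isospin acts trivially on $M_2$, every $SU(3)\times SU(2)$ representation in $W$ is repeated. Only $(3^*,1)$ is repeated in $V$, which gives (iii). Otherwise a coloured component of $M_1$, multiplied by $M_2$, must be $Q$. Then $M_2$ is one doublet, and $M_1$ is $3$ or $3+1$. This gives (i) or (ii), since $su(4)$ is the only irreducible semisimple algebra on $3+1$ containing colour.

Suppose next that the algebra is simple. The $SU(3)\times SU(2)$ content of $W$ is not self-conjugate, so $W$ is complex. Apart from defining representations of $su(m)$, the complex irreducible representations of dimension at most 15 are \cite{Slansky}: higher representations of $su(3)$, symmetric squares for $m=4,5$, and $\Lambda^2M$ with $\dim M=5,6$. The first two kinds contain colour representations absent from $V$.

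For $\Lambda^2M$ the same restriction shows that $M$ is one triplet or antitriplet plus a colourless part $M_0$. An antitriplet would give an isosinglet 3, which $V$ lacks. So $3\times M_0=Q$, and $\Lambda^2M=Q+(3^*,1)+(1,1)$. The last two hypercharges must add up to $2Y(Q)=1/3$, which gives (iv).

Finally, if one simple factor acts on two blocks, both must give its defining representation the same colour and isospin content, up to conjugation. In cases (i)--(iv) these contents are $3$, $2$, $3+1$, $1+1$ and $3+2$. None matches a full block containing $Q$, $u+d$ or $L+e$, and neither does a disjoint full block. The content $3+1$ of (ii) is matched only by $d+e$ or $u+e$. The latter is excluded because its leptoquark generator has hypercharge $5/3$ instead of $2/3$. $\square$

\para
\underline{Construction of spectra}\\
Let $\cR$ be the ring of virtual representations of $H$ obtained by restriction from $G$. It contains the blocks, and is closed under conjugation and determinants.

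\medskip\noindent
\emph{Lemma 3. If $\cR$ contains $d+L$, or contains both $u+L$ and $e$, then $G$ allows one family.}

\medskip\noindent
\emph{Proof.} Choose a virtual representation $F$ of $G$ of dimension five and a one-dimensional representation $\lambda$. In the first case let them restrict to $d^*+L^*$ and $1$. In the second let them restrict to $(u+L)^*e^{-1}=d^*+L$ and $e^{-1}$.

In both cases $\delta=\lambda^{-2}\det F$ is trivial on $H$. After replacing $F$ by $F\delta$ and $\lambda$ by $\lambda\delta^3$, we have $\det F=\lambda^2$ on all of $G$. Put
\begin{equation}
S=\lambda^{-1}(1+\Lambda^2F)+\lambda F^* .
\label{spinor}
\end{equation}
On $H$ this equals $V+1$, by the ordinary or the flipped \cite{Barr} decomposition of the 16 of $SO(10)$.

The traces $\Tr_SX$ and $\Tr_SX^3$ are universal polynomials in $\Tr_FX$, $\Tr_FX^2$ and $\Tr_FX^3$. They vanish when $F$ is the defining representation of $u(5)$, because $S$ is then the anomaly-free 16. The three traces are independent in that case, so the polynomials vanish identically. $\square$

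\medskip
Now assume that $G$ contains no $K_i$, and let $W$ be the block containing $Q$.

If $W$ is of type (i), $G$ acts on $Q$ through $U(3)\otimes U(2)$, which is a faithful image of $H$. This gives a homomorphism $G\to H$ equal to the identity on $H$, so $\cR$ contains $d+L$.

If $W$ is of type (ii), then $d+e$ is a block transforming as $4^*$. The $SU(4)$ invariants in $(d+e)W$ form a representation of $G$ that restricts to $L^*$. Its determinant is $e$, so $\cR$ contains $d+L$.

If $W$ is of type (iv), then $d+L$ is itself invariant under $G$.

There remains the case $SU(W)\subset G$. By Lemma 2, the absence of $K_1$, $K_2$ and $K_3$ has three consequences. First, $L$ is not in $W$. Second, $u$ and $d$ share a block only in type (iii). Third, if $d$ is in $W$, then $L$ and $e$ lie in different blocks. Let $W'$ be the block containing $L$.

If $u+d$ is of type (iii), its symmetric square contains a representation of $G$ that restricts to $d^*$. Then $\cR$ contains $d$ and $e=\det d$. As $W'$ is $L$ or $L+e$, it also contains $L$. We may therefore assume that $u$ and $d$ lie in different blocks.

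Suppose $e\in\cR$. Removing $e$ from $W'$, if present, leaves $d+L$, $u+L$ or $L$. In the first two cases Lemma 3 applies. In the third, one of $u,d$ lies outside $W$, and removing $e$ from its block, if present, shows that it belongs to $\cR$. Lemma 3 applies again.

Suppose $e\notin\cR$. By Eq.~(\ref{dets}), no block is $Q$, $d$, $L$, $e$ or $d+L+e$, since each has determinant $e^{\pm1}$. Nor is $W'$ equal to $L+e$ or $u+L+e$, since $d$ would then lie outside $W$ and form a block alone. If $W'=d+L$, Lemma 3 applies. Otherwise $W'=u+L$, and $Q+d+e$ cannot split. Then $G$ contains $SU(10)\times SU(5)$ and hypercharge, so $G=G_0$.

\para
\underline{Three families for $G_0$}\\
Here $W=Q+d+e$ and $W'=u+L$. Pass to the triple cover of $G_0$ that has a character $\epsilon$ with $\epsilon^3=\det W$. The group $H$ lifts to it with $\epsilon=e$. Put $N=\Lambda^2W'^*$ and $P=W+1$.

With $F=W'^*\epsilon^{-1}$ and $\lambda=\epsilon^{-1}$, Eq.~(\ref{spinor}) gives the anomaly-free representation $S=\epsilon+N\epsilon^{-1}+W'$ of the cover. The difference
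\begin{equation}
j=V+1-S=P-N\epsilon^{-1}-\epsilon
\end{equation}
vanishes on $H$. It has no Taylor terms of order zero or one, and its cubic term equals that of $V$. Define
\begin{equation}
q=P^2+N^2\epsilon^{-2}+\epsilon^2+PN\epsilon^{-1}+P\epsilon-N .
\end{equation}
Then
\begin{equation}
jq=P^3-N^3\epsilon^{-3}-\epsilon^3-3PN
\end{equation}
involves only powers of $\epsilon^3$, and so is a virtual representation of $G_0$ itself.

Write $\epsilon=\exp y$. To first order $P=11+3y$ and $N=10+12y$, which gives $q=333+162y$. The character $q'=43-6\epsilon^3$ of $G_0$ begins with $37-18y$. Hence $qq'=12321$, with no linear term. It follows that
\begin{equation}
R=12321\,(V+1)-jqq'
\end{equation}
has no linear or cubic term, and it restricts to $12321$ families. Since $12\times1027-12321=3$, Eq.~(\ref{twelve}) shows that $G_0$ allows three families. This completes the proof of Theorem 1.

These spectra are also free of Witten's anomaly. The index of $S$ under any $SU(2)$ subgroup is four times that of $F$, and $\pi_4(G_0)=0$.

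\para
We can now return to the leptoquark. Normalise $X_L$ and $X_R$ so that their nonzero matrix elements in $V$ have unit modulus.

\para
\underline{Theorem 2}\\
\emph{A nonzero generator $X=\alpha X_L+\beta X_R$ belongs to a group allowing three families if and only if $\alpha=0$ or $|\alpha|=|\beta|$. In both cases $X$ and $H$ generate a group $G_*$ with algebra}
\begin{equation}
su(4)+su(3)+su(2)+u(1).
\label{4321}
\end{equation}
\emph{If $\alpha\neq0$, every such three-family group is $G_*$ or its extension by one $U(1)$. No three-family group contains the leptoquark $(3,3)_{2/3}$.}

\medskip\noindent
\emph{Proof.} If $\alpha\ne0$, or if the triplet is gauged, $Q$ and $L$ share a block. A full block would imply $K_1\subset G$. So the block is of type (ii), and its $su(4)$ also acts on $d+e$. The remaining block is $u$. The semisimple part is thus $su(4)+su(3)+su(2)$, with
\begin{equation}
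V=(4,1,2)_0+(4^*,1,1)_{1/2}+(1,3^*,1)_{-2/3}.
\label{15}
\end{equation}
The subscript is $Y'=Y-T$, where $T=\mathrm{diag}(\frac16,\frac16,\frac16,-\frac12)$ is in $su(4)$. The centre contains $Y'$ and has dimension at most two. The only leptoquark generators lie in $su(4)$. They are isosinglets, with matrix elements of equal modulus in the $4$ and $4^*$. Hence $|\alpha|=|\beta|$.

Conversely, if $|\alpha|=|\beta|$, a change of the phase of $e$ turns $X$ into the $su(4)$ generator acting on Eq.~(\ref{15}). If $\alpha=0$, it generates $su(4)$ on $d+e$ alone. In either case $G_*$ has the representations $(4^*,1,1)_{1/2}$, $(1,3^*,1)_{-2/3}$ and $(1,1,2)_{1/2}$. The last was constructed above for type (ii), and is $L^*$ when $\alpha=0$. Their products and conjugates contain
\begin{equation}
R_*=(4,1,2)_0+(4^*,1,1)_{1/2}+(4^*,1,1)_{-1/2}+2V',
\label{Rstar}
\end{equation}
where $V'$ is a SM family that is an $SU(4)$ singlet. This is one Pati-Salam family and two ordinary ones, so it is anomaly free with $n=3$. $\square$

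\medskip
The group $HK_1$ also has the algebra (\ref{4321}). It fails because the $\mathbb{Z}_2$ in Eq.~(\ref{HK1}), which acts trivially on every $SU(15)$ multiplet, forbids $(4^*,1,1)$.

Spin one was rejected in Ref.~\cite{CF} because sequential 15's would respect LFU. But Eq.~(\ref{15}) has an $SU(4)^3$ anomaly, so sequential 15's alone are not a spectrum of this group. The smallest consistent choice singles out one family.

\para
\underline{Theorem 3}\\
\emph{An anomaly-free three-family spectrum of $G_*$ on which $SU(4)$ acts nontrivially has at least 46 Weyl fields. Equality holds only for $R_*$.}

\medskip\noindent
\emph{Proof.} A spectrum with at most 46 fields restricts to $3V$ or $3V+1$. Consider an irreducible summand charged under $SU(4)$. Since colour sextets and higher representations are absent, it is a $4$, $4^*$ or $6$, and a singlet of the $SU(3)$ factor. A $6$ would give a triplet and an antitriplet of equal isospin, which $V$ does not contain.

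Hypercharge and isospin then leave only the first three representations in Eq.~(\ref{Rstar}). Let their multiplicities be $k$, $k_+$ and $k_-$. The $SU(4)^3$ and $SU(4)^2Y'$ anomalies give $2k=k_++k_-$ and $k_+=k_-$. Each $(4^*,1,1)_{-1/2}$ contains a SM singlet, so $k=k_\pm=1$. The remaining fields are $SU(4)$ singlets and are fixed by their SM charges. $\square$

\para
The algebra (\ref{4321}) is that of the known 4321 models \cite{DGN}, and $R_*$ is the third-family spectrum of Refs.~\cite{BCFI,GS}. There they are chosen to suit the data. Here they follow from $SU(15)$, anomaly cancellation and minimality.

To compare with experiment we use their known matching \cite{Cornella}. Identify the $SU(4)$ family with the third. The leptoquark has mass $M$ and couples with strength $g_4/\sqrt2$ to
\begin{equation}
(\bar q_3+\theta\,\bar q_2)\gamma^\mu\ell_3+\eta\,\bar b_R\gamma^\mu\tau_R .
\end{equation}
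Here $q_i$ and $\ell_i$ are doublets in the down-type mass basis, $\eta$ is a phase, and $\theta$ is a small mixing induced by additional vector-like fermions. Neither $e$ nor $\mu$ couples to the leptoquark, so $R_K$ and $R_{K^*}$ keep their SM values at tree level.

A Fierz rearrangement gives the coefficients of $(\bar c\gamma^\mu P_Lb)(\bar\tau\gamma_\mu P_L\nu)$ and $(\bar cP_Rb)(\bar\tau P_L\nu)$, relative to the SM amplitude:
\begin{equation}
C_V=\frac{g_4^2v^2}{4M^2}\Big(1+\theta\frac{V_{cs}}{V_{cb}}\Big),\qquad C_S=-2\eta^*C_V ,
\end{equation}
with $v=246$ GeV. QCD running down to $m_b$ multiplies $C_S$ by about 1.8. For real coefficients at that scale \cite{IKW},
\begin{align}
\frac{R_D}{R_D^{SM}}&=(1+C_V)^2+1.49(1+C_V)C_S+1.01C_S^2,\nonumber\\
\frac{R_{D^*}}{R_{D^*}^{SM}}&=(1+C_V)^2+0.11(1+C_V)C_S+0.04C_S^2 .
\end{align}
Taking $\eta=-1$ and $C_V=0.028$, so that $C_S\simeq0.10$, gives $1.22$ and $1.07$. Each is within one standard deviation of Eq.~(\ref{data}). For $\theta=0.1$ this corresponds to $M/g_4\simeq1.35$ TeV. This only shows that the surviving leptoquark generates the required operators. For Higgs sectors and for collider and loop constraints we refer to Refs.~\cite{GS,Cornella}.

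\para
Theorem 1 also restricts the other bifermions. The groups $SU(12)\times SU(3)$ and $SU(6)\times SU(6)\times SU(3)\times U(1)$ in the original breaking chain \cite{FL} contain $K_2$. Like $SU(15)$ itself, neither allows three families.

The bilepton can be gauged together with the $Qu^*$ biquarks, in $S(U(9)_{Qu}\times U(6)_{dLe})$. A $Qd^*$ biquark can be gauged with neither of them. By Lemma 2 it would lie in a full block, so adding the bilepton gives $K_3$, and adding a $Qu^*$ biquark gives $K_2$.

The exceptional group $G_0$ requires the number of families to be a multiple of three, as the 331 model does \cite{331}. For $G_0$ this holds for every choice of heavy representations. The spectrum we constructed for it is very large and serves only to prove existence.

\para
These results concern the embedding with one family in the 15, and heavy fermions that decouple through ordinary mass terms. Other embeddings in $SU(15)$ \cite{Fonseca,ANR} and strongly coupled removal of mirror fermions lie outside them. Within this setting, the 224 provides a charge-$2/3$ singlet leptoquark for the $B$ anomalies only with spin one, and the smallest theory in which it couples to fermions violates LFU.

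\end{document}
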